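# Quot schemes and the algebraic degree of multivariable $H_2$ model reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the complex critical points of $H_2$-optimal model reduction from order $n$ to order $r$, for a general linear system with $m$ inputs and $p$ outputs, whenever $n\ge r(\min(m,p)+1)$. The answer is given by intersection numbers on a Quot scheme of the projective line, whose integrands are found by equivariant localization on complete quadrics. It is a polynomial in $n$. For two inputs, two outputs and $r=2$, it equals $26n^2-94n+79$.

## 1. Introduction

This paper determines the number of critical points in the least squares approximation of a rational matrix function by one of smaller McMillan degree.

This is the $H_2$ model reduction problem of control theory. Its optimality conditions go back to Meier–Luenberger [ML] and Wilson [Wi]. They were recast in [HB], [VGA], and underlie the standard algorithms [GAB]. The problem is not convex, and the number of complex critical points is its algebraic degree. For scalar functions, Hanzon, Maciejowski and Chou [HMC] bounded this number by $2^n-1$ for reduction from order $n$ to $n-1$. Recently, Lagauw, Kayser and De Moor [LKD] counted the critical points of the scalar problem by applying the Porteous formula to the multiparameter eigenvalue problem of [LAD]. Critical points of the matrix problem are studied in [BO], but we know of no published formula for their number. We give one for all $m,p,r$, provided the original order is large compared to the reduced one.

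Fix $m,p\geq 1$, and let $\Sigma_n$ be the vector space of triples $H=(A,B,C)$ of complex matrices of sizes $n\times n$, $n\times m$, $p\times n$. We also write $H(s)=C(s-A)^{-1}B$. For strictly proper rational matrices $F,G$ such that no pole of $F$ is the negative of a pole of $G$, set
$$\langle F,G\rangle=\sum_{\mu\text{ pole of }F}\operatorname{Res}_{s=\mu}\operatorname{tr}\big(F(s)G(-s)^t\big).$$
On real stable systems this is the $H_2$ inner product. Thus the critical points of the squared distance to $H$ are those of
$$J_H(\hat H)=\langle H,\hat H\rangle-\tfrac12\langle\hat H,\hat H\rangle .$$
We consider $J_H$ on the complex manifold of strictly proper $\hat H$ of McMillan degree exactly $r$ for which both pairings are defined. Let $N_r(n)$ be the number of its critical points for general $H\in\Sigma_n$, with $N_0=1$. Transposition shows that $N_r(n)$ is symmetric in $m$ and $p$, so below one may take $m$ to be the smaller of the two.

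The pair $(A,B)$ determines the Hermann–Martin bundle $E$ on $\mathbb P^1$, of rank $m$ and degree $n$ [MH]. Let $\mathsf{Quot}$ be the scheme of length $r$ quotients $E\to\mathcal T$. It is smooth of dimension $rm$. Denote by $x_1,\dots,x_r$ and $y_1,\dots,y_r$ the Chern roots of the bundles with fibers $H^0(\mathcal T(-1))$ and $H^0(\mathcal T)$.

Our integrands are sums over words. A *word* is an ordered partition $(K_0\,|\,K_1,\dots,K_l\,|\,K_\infty)$ of the letters $x_1,\dots,x_r,y_1,\dots,y_r,\alpha,\beta$ such that

- $K_0$ consists of $x$'s and $K_\infty$ of $y$'s, and either may be empty;
- each *inner* block $K_1,\dots,K_l$ is of the form $\{x_i,x_j\}$, $\{y_i,y_j\}$, $\{\alpha\}$ or $\{\beta\}$, where $i=j$ is allowed.

The four kinds of inner blocks receive the values
$$\omega=x_i+x_j,\qquad 1+y_i+y_j,\qquad 0,\qquad -1$$
respectively. For distinct letters, write $u\prec v$ if $u$ lies in an earlier block than $v$, or in the same inner block. With $\kappa(z)=(1+z)/z$, the weight of a word is
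$$\mathrm{wt}=\prod_{s=1}^{l-1}\frac1{\omega(K_s)-\omega(K_{s+1})}\cdot\frac{\prod_{x_i\prec x_j}\kappa(x_i-x_j)\ \prod_{y_i\prec y_j}\kappa(y_i-y_j)}{\prod_{y_j\prec x_i}\kappa(y_j-x_i)^2\ \prod_{y_j\prec\alpha}(-\kappa(y_j))^m\ \prod_{x_i\prec\beta}(-\kappa(x_i))^p}.\tag{1}$$
We will see that
$$\Theta_r^+=-\sum_{\beta\prec\alpha}\mathrm{wt},\qquad\Theta_r^-=\sum_{\alpha\prec\beta}\mathrm{wt}$$
are power series, symmetric in the $x$'s and in the $y$'s. Put
$$I_r^\pm(n)=(-1)^{rm}\int_{\mathsf{Quot}}c(T\mathsf{Quot})\,\Theta_r^\pm .$$

**Theorem 1.** *Let $n\ge r(m+1)$. The numbers $N_k(n)$, $k\le r$, are finite, and*
$$\sum_{k=0}^rN_k(n)\,I^-_{r-k}(n-k)=I_r^+(n).$$

Since $I_0^-=1$, these equations determine $N_r(n)$. The integrals are evaluated by the coefficient formula (13), which has the following consequence.

**Theorem 2.** *For $n\geq r(m+1)$, the number $N_r(n)$ is a polynomial in $n$ of degree at most $r$. For such $n$, every system of order at most $n$, general or not, has at most $N_r(n)$ isolated critical points of degree $r$.*

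The first case in which $m$, $p$ and $r$ all exceed one reads as follows.

**Theorem 3.** *For $m=2$ and $n\ge6$,*
$$N_2(n)=\begin{cases}26n^2-94n+79,&p=2,\\ \tfrac12(89n^2-345n+312),&p=3,\\ \tfrac12(93n^2-365n+336),&p\ge4.\end{cases}$$

Some lower bound on $n$ is necessary, since the first polynomial is negative at $n=2$. We do not determine $N_r(n)$ for $n<r(m+1)$. In that range we obtain only the upper bound of Theorem 2.

Like [STV] and [MRW], we count critical points by means of Euler characteristics. The main difficulty is that the equations may have solutions at infinity, where the Gramians of the reduced model blow up. Section 2 shows that these only reproduce critical points of lower degree. Section 3 computes the multiplicity with which the latter appear. In Section 4, the Euler characteristics are expressed as integrals over $\mathsf{Quot}$, which proves Theorem 1. The last section evaluates the integrals and proves Theorems 2 and 3.

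## 2. The Lagrangian and its critical points

### 2.1. The equations

Let $V,S$ be vector spaces of dimension $r$. Consider the variables
$$X:V\to\mathbb C^n,\quad Y:\mathbb C^n\to S,\quad a,e:S\to V,\quad b:S\to\mathbb C^m,\quad c:\mathbb C^p\to V,$$
together with $P\in\operatorname{Sym}^2V^*$ and $Q\in\operatorname{Sym}^2S$. Define
$$W_H=\operatorname{tr}Y(Xa+AXe+Bb)+\operatorname{tr}CXc-\tfrac12\operatorname{tr}Q(a^tPe+e^tPa+b^tb)-\tfrac12\operatorname{tr}c^tPc.\tag2$$
For $e=1$ this is Wilson's Lagrangian for $\hat H=c^t(s-a^t)^{-1}b^t$. Indeed, $Y$ and $Q$ are multipliers for a Sylvester and a Lyapunov equation. Where $J_H$ is defined, these equations have unique solutions $X,P$, and then $W_H=J_H(\hat H)$.

Require $X$ and $(e,b):S\to V\oplus\mathbb C^m$ to be injective, and let $\mathcal M_{r,n}$ be the quotient by $GL(V)\times GL(S)$. It is a vector bundle, with fiber coordinates $(Y,a,c,P,Q)$, over the projective variety
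$$\mathcal G=\{V\subset\mathbb C^n,\ S\subset V\oplus\mathbb C^m\}.$$
The Lagrangian is affine in $H$:
$$W_H=W_0+H\cdot\zeta,\qquad\zeta=(XeY,\ bY,\ Xc)\in\Sigma_n^*.$$

In this section $n\ge r(m+1)$, and $H$ is subject to the following open conditions.

**(G)** The triple $(A,B,C)$ is controllable and observable. No two eigenvalues of $A$, equal or not, add up to zero, and none is among $\pm1,\dots,\pm(r+1)$. The matrix $(B,AB,\dots,A^{r-1}B)$ is injective.

The last condition implies, for polynomial vectors $x(s)$ and $u(s)=\sum u_js^j$, that
$$(A-s)x(s)+Bu(s)=0\ \text{ and }\ \deg u<r\quad\Longrightarrow\quad x=u=0,\tag3$$
because the equation forces $\sum A^jBu_j=0$.

Suppose that $Xa+AXe+Bb=0$. Then *the pencil $a+se$ is regular.* Otherwise it would kill a nonzero polynomial vector $v$ of degree less than $r$, and $(x,u)=(Xev,bv)$ would contradict (3).

We may therefore choose $\theta\in\{1,\dots,r+1\}$ with $\theta e\pm a$ invertible. Apply the Cayley transform, which replaces $a,e,Y,A,B$ by
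$$\frac{\theta e+a}{\sqrt{2\theta}},\quad\frac{\theta e-a}{\sqrt{2\theta}},\quad\frac{Y(\theta-A)}{\sqrt{2\theta}},\quad(\theta-A)^{-1}(\theta+A),\quad\sqrt{2\theta}\,(\theta-A)^{-1}B,$$
and identify $S$ with $V$ by the new $e$. The critical equations of $W_H$ become
$$\begin{gathered}X=AXa+Bb,\qquad Y=aYA+cC,\\ P=a^tPa+b^tb,\qquad Q=aQa^t+cc^t,\\ YX=QP,\qquad YB=Qb^t,\qquad CX=c^tP.\end{gathered}\tag4$$
The remaining equation $YAX=Qa^tP$ follows from these, since $a$ is invertible. The new system is controllable and observable, $A$ is invertible, and no two of its eigenvalues have product $1$.

A *solution of size $k\le r$* will mean a solution of (4) on a $k$-dimensional space $V$, with $a$ invertible and $X$ injective. Put $V_c=\sum_ja^j\operatorname{im}c$. We call the solution *reduced* if $V=\operatorname{im}Q+V_c$. Covectors are written as rows $\nu$.

**Lemma 1.** *(i) Assume only that $X=AXa+Bb$, with $a$ invertible and $X$ injective. Then no symmetric $Q'\ne0$ satisfies $Q'=aQ'a^t$ and $bQ'=0$.*

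*(ii) For a reduced solution, the map $\nu\mapsto\nu Y$ is injective on $V_c^\perp$, and no symmetric $P'\ne0$ satisfies $P'=a^tP'a$ and $P'c=0$.*

*Proof.* (i) The image $K$ of $Q'$ is $a$-invariant and killed by $b$, so $AX=Xa^{-1}$ on $K$. Hence no two eigenvalues of $a|_K$ have product $1$. The invariant tensor $Q'\in\operatorname{Sym}^2K$ must then vanish.

(ii) Let $L_0=\{\nu\in V_c^\perp:\nu Y=0\}$ and $K=QL_0^t$. The equations (4) give in turn
$$L_0a=L_0,\qquad aK=K,\qquad bK=0,\qquad PK=0,\qquad CXK=0.$$
Thus $XK$ is an $A$-invariant subspace of $\ker C$, and $K=0$ by observability. So $L_0$ kills $\operatorname{im}Q+V_c=V$, and $L_0=0$. It follows that $\nu\mapsto\nu Y$ embeds $V_c^\perp$, intertwining $a^{-1}$ with $A$. The rows of $P'$ span an invariant subspace of $V_c^\perp$, and we conclude as in (i). ∎

### 2.2. A dimension count

**Lemma 2.** *Let $\Omega$ be a dense open $GL_k$-invariant set of triples $(a,b,c)$. For general $H$, every reduced solution of size $k$ has $(a,b,c)\in\Omega$.*

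*Proof.* Shrinking $\Omega$, assume that on it no two eigenvalues of $a$ have product $1$. Let $\mathcal L$ be the variety of tuples $(a,b,c,P,Q)$, with $a$ invertible, which satisfy the second line of (4) and admit no $Q'$ or $P'$ as in Lemma 1.

The absence of $Q'$ says that $(b,P)\mapsto P-a^tPa-b^tb$ is a submersion. The absence of $P'$ says the same for $(c,Q)$. So the fibers of $\mathcal L$ over the space of matrices $a$ have dimension at most $k(m+p)$. Where no two eigenvalues of $a$ have product $1$, the triple $(a,b,c)$ determines $P$ and $Q$. The part of $\mathcal L$ not lying over $\Omega$ therefore has dimension less than $k^2+k(m+p)$.

Consider the variety of pairs consisting of $H$ and a reduced solution. The group $GL_k$ acts freely on it. It suffices to show that its fibers over $\mathcal L$ have dimension at most $\dim\Sigma_n-k(m+p)$.

Fix a point of $\mathcal L$. To a point of the fiber attach
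$$L=\{\nu:\nu Y=0\},\qquad L'=\{\nu:\nu a\in L,\ \nu c=0\}.$$
By (4), $L'\subset L$. Put $\epsilon=\dim L$ and $d=\dim L/L'$. By Lemma 1, $L\cap V_c^\perp=0$, so $L'$ contains no eigenvector of $a$. Apply Kronecker's classification to the pencil $L'\to L$ formed by the inclusion and by $a$. We obtain a basis of $L$ made of $d$ chains
$$\nu_i,\ \nu_ia,\ \dots,\ \nu_ia^{l_i-1},\qquad\text{with }\ \nu_ia^jc=0\ \text{ for }j<l_i-1.$$
In particular, $d\ge1$ if $\epsilon\ge1$.

The spaces $\{\nu:\nu c=\dots=\nu a^{j-1}c=0\}$ decrease strictly with $j$ until they reach $V_c^\perp$. Since $\nu_i\notin V_c^\perp$, the line spanned by $\nu_i$ depends on at most $k-l_i$ parameters. Hence $L$ depends on at most $dk-\epsilon$ parameters.

Next, $X$ depends on $nk$ parameters. Since $YX=QP$ is known, $Y$ depends on at most $(k-\epsilon)(n-k)$. Given $X$ and $Y$, the equation $YB=Qb^t$ imposes $(k-\epsilon)m$ conditions on $B$. The restrictions of $A$ and $C$ to $\operatorname{im}X$ are then determined. On each of $n-k$ complementary basis vectors, the equation $Y=aYA+cC$ imposes $k-\dim L'$ conditions. Adding up, the fiber has dimension at most
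$$\dim\Sigma_n-k(m+p)+\big[\epsilon(m-1)-d(n-2k)\big].$$
The bracket vanishes if $\epsilon=0$. Otherwise it is at most $k(m+1)-n\le0$. ∎

### 2.3. Solutions at infinity

Call a sequence of tuples $\xi_i=(X_i,Y_i,a_i,e_i,b_i,c_i,P_i,Q_i)$ *asymptotically critical for $H$* if

- $(X_i,e_i,b_i)$ converges to a triple with $X$ and $(e,b)$ injective;
- $\zeta(\xi_i)$ converges;
- for some sequence $H_i\to H$, all partial derivatives of $W_{H_i}$ at $\xi_i$ tend to zero.

**Lemma 3.** *For such a sequence, $\lim\zeta(\xi_i)$ is the value of $\zeta$ at a reduced solution of some size $k\le r$.*

*Proof.* The convergence of $\zeta$ bounds $Y_i$ and $c_i$. The derivative in $Y$ bounds $a_i$. After passing to a subsequence they converge, and the limit satisfies $Xa+AXe+Bb=0$. We may thus apply a Cayley transform, after which (4) holds up to errors tending to zero. If $Q_i$ were unbounded, a limit of $Q_i/|Q_i|$ would contradict Lemma 1(i). So we may assume $Q_i\to Q$. All equations not involving $P$ hold in the limit.

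Let $V'=\operatorname{im}Q+V_c$. The equation $Q=aQa^t+cc^t$ shows that $V'$ is $a$-invariant. The covectors $\nu Y$, for $\nu\in V'^\perp$, form an $A$-invariant space which kills $B$. They vanish by controllability, so $\operatorname{im}Y\subset V'$.

It remains to construct $P$ on $V'$. Call a convergent sequence $v_i\in V$ *tame* if $P_iv_i$ is bounded. The columns of $Q_i$ and $c_i$ are tame, by the last line of (4). If $v_i$ is tame, so is $a_iv_i$, by the equation for $P$. Hence every vector of $V'$ is the limit of a tame sequence.

For tame $v_i$ and $v_i'$, the number $v_i^tP_iv_i'$ is bounded. It changes by $o(1)$ if either sequence is replaced by a tame sequence with the same limit. Along a subsequence, these numbers therefore converge to the values of a symmetric form $P$ on $V'$. Evaluating the three equations containing $P_i$ on tame sequences, we see that they hold on $V'$ in the limit. This is a reduced solution on $V'$. It has the required $\zeta$, since $V'$ is invariant and contains the images of $Y$ and $c$. ∎

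We return to the variables of (2). A point of $\mathcal M_{k,n}$ is *regular* if $e=1$ in suitable bases, $YX=\operatorname{diag}(z_1,\dots,z_k)$ with distinct nonzero $z_i$, and the columns $b_i$ of $b$ and rows $c_i$ of $c$ satisfy $b_i\cdot b_i\neq0$ and $c_i\cdot c_i\ne0$.

**Proposition 1.** *Let $H$ be general.*

*(i) For $k\le r$, the critical points of $J_H$ of degree $k$ correspond bijectively to the regular critical points of $W_H$ on $\mathcal M_{k,n}$. For $k>0$, the critical values are nonzero.*

*(ii) Along an asymptotically critical sequence, $\zeta$ tends to its value at one of these points.*

*Proof.* Let $\Omega$ be the set of triples $(a,b,c)$ such that no two eigenvalues of $a$ add up to zero, and such that the solutions $P,Q$ of
$$a^tP+Pa+b^tb=0,\qquad aQ+Qa^t+cc^t=0$$
satisfy $\operatorname{tr}c^tPc\ne0$ and the conditions of regularity, with $QP$ in place of $YX$. Such triples are minimal realizations. The set $\Omega$ is open, and it is nonempty because it contains the real stable balanced realizations with distinct Hankel singular values [Ob]. The Cayley transform is birational on triples. By Lemma 2, applied for each $\theta$, all reduced solutions therefore lie over $\Omega$ and are regular. Now (ii) follows from Lemma 3.

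A critical point of $J_H$, minimally realized, gives a critical point of (2) with $e=1$ and $V_c=V$. If $Xv=0$, then (3) applies to $x=X\operatorname{adj}(a+s)v$ and $u=b\operatorname{adj}(a+s)v$. So $u=0$, and $v=0$ by minimality. We thus have a reduced solution, hence a regular critical point.

Conversely, a regular critical point is reduced, as $Q$ is invertible, so it lies over $\Omega$. We must check that no eigenvalue of $a$ is the negative of one of $A$. Write $H$ in blocks along $\mathbb C^n=\operatorname{im}X\oplus\ker Y$. The equations leave $A_{22},B_2,C_2$ free and determine the other blocks. So, as $H$ varies, the critical points over $\Omega$ form an irreducible variety of dimension $\dim\Sigma_n$. For $B_2=C_2=0$ we find $A=P^{-1}a^tP\oplus A_{22}$. The required condition thus holds on a dense open subset, whose complement cannot dominate $\Sigma_n$. ∎

## 3. Euler characteristics and critical points

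We push forward constructible functions by taking Euler characteristics of fibers. Let
$$\Pi=(\zeta,W_0):\mathcal M_{r,n}\to\Sigma_n^*\times\mathbb C,\qquad\phi_{r,n}=\Pi_*1=\sum_\Gamma c_\Gamma\operatorname{Eu}_\Gamma ,$$
where the sum is the expansion in local Euler obstructions of closed irreducible subvarieties. Write $v_r(n)$ for the coefficient of the origin. Note that $W_H=\ell_H\circ\Pi$, where
$$\ell_H(\zeta,w)=H\cdot\zeta+w$$
is, up to scale, a general linear form.

The substitution $(Y,c,Q)\mapsto(\lambda^2Y,\lambda c,\lambda^2Q)$ shows that $\phi_{r,n}$ is invariant under the $\mathbb C^*$-action with weights $(2,2,1)$ on $\zeta$ and weight $2$ on $w$. Hence so is each $\Gamma$ with $c_\Gamma\ne0$.

### 3.1. Two general facts

For a closed irreducible $\Gamma$ in a vector space, a general linear form $\ell$, and any $t\in\mathbb C$,
$$\int_{\ell\ne t}\operatorname{Eu}_\Gamma\,d\chi=(-1)^{\dim\Gamma}\,\#\{\text{critical points of }\ell|_{\Gamma_{\rm reg}}\text{ with value}\ne t\}.\tag5$$
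The critical points are finite in number, and they lie in any prescribed dense open subset. For general $t$, formula (5) is due to [STV]; see also [MRWW, Corollary 1.2]. For the other values, note that the axis of the pencil $\ell=t$ is transverse to the strata at infinity. So $\int_{\ell=t}\operatorname{Eu}_\Gamma\,d\chi$ jumps only at stratified Morse points. The jump is $(-1)^{\dim\Gamma}$ for a point of $\Gamma_{\rm reg}$, and zero on the other strata.

We also use Tamarkin's estimate for the microsupport of a non-proper direct image [GS, Theorem 1.16]. Let $M$ be a manifold, $F$ a vector space, $\pi:M\times F\to M$ the projection, and $\mathcal F$ a bounded complex of sheaves. *Then each point of $SS(R\pi_!\mathcal F)$ is the limit of the $T^*M$-components of a sequence in $SS(\mathcal F)$ whose $F^*$-components tend to zero.*

### 3.2. The components which contribute

Let $\mathcal O_k\subset\Sigma_n^*$ be the image under $\zeta$ of the regular locus of $\mathcal M_{k,n}$. A point of $\mathcal O_k$ determines $(X,Y,e,b,c)$ up to isomorphism, so
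$$\dim\mathcal O_k=2nk-k^2+k(m+p).$$
In the remaining variables $(a,P,Q)$,
$$W_0=\operatorname{tr}(YX-Qe^tP)a-\tfrac12\operatorname{tr}Qb^tb-\tfrac12\operatorname{tr}Pcc^t.\tag6$$
Over $\mathcal O_k$, the constraint $QP=\operatorname{diag}(z_i)$ is transverse and forces $P=\operatorname{diag}(p_i)$. On it, (6) becomes the function
$$-\tfrac12\sum_i\big(z_i(b_i\cdot b_i)/p_i+(c_i\cdot c_i)\,p_i\big)\tag7$$
on $(\mathbb C^*)^k$. It has $2^k$ nondegenerate critical points, with values
$$g_\varepsilon=\sum_i\varepsilon_i\sqrt{z_i(b_i\cdot b_i)(c_i\cdot c_i)},\qquad\varepsilon\in\{\pm1\}^k.$$
These are distinct at a general point of $\mathcal O_k$. Let $\Gamma_k\subset\Sigma_n^*\times\mathbb C$ be the closure of the union of their graphs; $\Gamma_0$ is the origin. For general $H$, the map $\Pi$ identifies the regular critical points of $W_H$ on $\mathcal M_{k,n}$ with the critical points of $\ell_H$ on $(\Gamma_k)_{\rm reg}$. By Proposition 1, their number is $N_k(n)$, which is therefore finite.

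**Lemma 4.** *Let $n\ge r(m+1)$. Suppose that $c_\Gamma\ne0$ and that $\ell_H$ has a critical point on $\Gamma_{\rm reg}$ for general $H$. Then $\Gamma$ is a component of some $\Gamma_k$, $k\le r$.*

*Proof.* Let $(\zeta,w)$ be such a critical point. The characteristic cycle of $R\Pi_!\mathbb C$ is $\sum\pm c_\Gamma T^*_\Gamma$, and it is supported in the microsupport [KS, Chapter IX]. So the covector $d\ell_H$ at $(\zeta,w)$ lies in $SS(R\Pi_!\mathbb C)$.

Factor $\Pi$ as its graph embedding, followed by the vector bundle projection to $\mathcal G\times\Sigma_n^*\times\mathbb C$, followed by a proper projection. Apply the estimate for proper maps [KS, §5.4] to the last step. Then pull back to the space of injective triples $(X,e,b)$, over which the bundle is trivial, and apply Tamarkin's estimate. The constant sheaf on a graph has the conormal bundle as its microsupport. We therefore obtain an asymptotically critical sequence with $\zeta(\xi_i)\to\zeta$.

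By Proposition 1, some $(\zeta,w')$ is a critical point of $\ell_H$ on some $\Gamma_k$. At both points, the derivative of $\ell_H$ along the $\mathbb C^*$-orbit vanishes. This determines $w$ from $\zeta$ and $H$, so $w=w'$. Finally, the intersection of two distinct irreducible conormal varieties is too small to dominate the space of linear forms. Hence $\Gamma$ is a component of $\Gamma_k$. ∎

### 3.3. Their multiplicities

We write $\equiv$ for equality of constructible functions modulo functions independent of $w$. This relation is preserved by additive convolution $*$ in $w$.

**Lemma 5.** *Each component of $\Gamma_k$ occurs in $\phi_{r,n}$ with coefficient $(-1)^kv_{r-k}(n-k)$.*

*Proof.* A nonconstant affine function pushes $1$ forward to a constant. This is the dimensional reduction familiar from Donaldson–Thomas theory [BBS]. By (6), we may thus compute $\phi_{r,n}$ up to $\equiv$ by omitting $a$ and imposing
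$$YX=Qe^tP.$$

Let $\zeta$ be close to a general point of $\mathcal O_k$, and let $Z$ be its first component. Split $\mathbb C^n=U_1\oplus U_2$ according to the $k$ large and the $n-k$ small eigenvalues of $Z$. Then $\zeta=(\zeta_1,\zeta_2)\in\Sigma_k^*\times\Sigma_{n-k}^*$. The splitting, $\zeta_1$ and $\zeta_2$ are local coordinates, in which $\mathcal O_k=\{\zeta_2=0\}$.

For a point over $\zeta$, split $V$ and $S$ in the same way, using $eYX$ and $YXe$. Then $X$, $Y$, $e$ are block diagonal, and their first blocks are invertible. So $(e,b)$ is injective exactly when its second part $(e_2,b_2)$ is. The constraint makes $P\cdot eYX$ and $YXe\cdot Q$ symmetric, which forces $P$ and $Q$ to be block diagonal. The fiber is therefore a product, on which (6) is a sum. Thus
$$\phi_{r,n}(\zeta,\cdot)\equiv\phi_{k,k}(\zeta_1,\cdot)*\phi_{r-k,n-k}(\zeta_2,\cdot).$$
Each summand of (7) is a double cover $\mathbb C^*\to\mathbb C$ with two branch points. Hence $\phi_{k,k}\equiv(-1)^k\sum_\varepsilon\delta_{g_\varepsilon}$, and
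$$\phi_{r,n}(\zeta,w)\equiv(-1)^k\sum_\varepsilon\phi_{r-k,n-k}\big(\zeta_2,\ w-g_\varepsilon(\zeta_1)\big).$$

Euler obstructions are local analytic invariants, and are unchanged by taking the product with a manifold. Functions independent of $w$ involve only varieties containing the $w$-direction. By $\mathbb C^*$-invariance, the origin is the only point that can occur in the expansion of $\phi_{r-k,n-k}$. The coefficient of the graph $\{\zeta_2=0,\ w=g_\varepsilon\}$ is therefore as claimed. ∎

**Proposition 2.** *For $n\ge r(m+1)$ and general $H$, the Euler characteristics on $\mathcal M_{r,n}$ satisfy*
$$\chi(W_H\ne1)=\sum_{k=0}^r(-1)^{k(m+p)}N_k(n)\,v_{r-k}(n-k),\qquad v_r(n)=\chi(W_H\ne1)-\chi(W_H\ne0).$$

*Proof.* We have $\chi(W_H\neq t)=\int_{\ell_H\ne t}\phi_{r,n}\,d\chi$. Apply (5) and Lemmas 4 and 5, noting that $k+\dim\Gamma_k$ has the parity of $k(m+p)$. Critical values scale quadratically with $C$, so $1$ is not one of them. The value $0$ occurs only for $k=0$, by Proposition 1. ∎

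## 4. Equivariant localization

We now compute the two Euler characteristics in Proposition 2.

### 4.1. Reduction to the Quot scheme

The function $W_H$ is affine in $Y$, and the complement of an affine hyperplane has Euler characteristic zero. So only the locus $Xa+AXe+Bb=0$ contributes. There $a$ is determined, and $(V,S)$ lies in the zero locus of the section of $\operatorname{Hom}(S,\mathbb C^n/V)$ on $\mathcal G$ defined by $(A,B)$.

As in [St], this zero locus is $\mathsf{Quot}$. Indeed, $E^\vee$ is by definition the kernel of $(A-s,B):\mathcal O^{n+m}\to\mathcal O(1)^n$. A point $(V,S)$ gives the quotient
$$\mathcal T=\operatorname{coker}\big((a+se)^t:V^*\otimes\mathcal O(-1)\to S^*\otimes\mathcal O\big)$$
of $E$, which has length $r$ because the pencil is regular. Conversely, (3) says that all summands of $E$ have degree at least $r$. The kernel of a length $r$ quotient thus has summands of nonnegative degree. Hence $V^*=H^0(\mathcal T(-1))$ and $S^*=H^0(\mathcal T)$ are quotients of $H^0(E(-1))=(\mathbb C^n)^*$ and $H^0(E)=(\mathbb C^{n+m})^*$, and they define a point of the zero locus. This description gives
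$$c(T\mathsf{Quot})=\frac{\prod_i(1+x_i)^n(1+y_i)^{m-n}\ \prod_{i,j}(1+y_j-x_i)^2}{\prod_{i\ne j}(1+x_i-x_j)(1+y_i-y_j)}.\tag8$$

Put $h=CX$, and consider the representation
$$\mathbb E=\operatorname{Hom}(S,V)^2\oplus\operatorname{Hom}(S,\mathbb C^m)\oplus\operatorname{Hom}(V,\mathbb C^p)$$
of $GL(V)\times GL(S)$, with coordinates $(a,e,b,h)$. Let
$$W=\operatorname{tr}hc-\tfrac12\operatorname{tr}c^tPc-\operatorname{tr}Qa^tPe-\tfrac12\operatorname{tr}Qb^tb,$$
and define invariant constructible functions on $\mathbb E$ by $\psi_t=\chi\{(c,P,Q):W\ne t\}$. Then $\chi(W_H\ne t)$ is the integral of $\psi_t$ over $\mathsf{Quot}$ with respect to $d\chi$.

We use Ohmoto's equivariant Chern–Schwartz–MacPherson class $c(\psi)$ [Oh]. It commutes with proper pushforward, and $s(\psi)=c(\psi)/c(\text{tangent bundle})$ commutes with transverse pullback; see also [FR]. The variety of all $(H,X,a,e,b)$ with $X$, $(e,b)$ injective and $Xa+AXe+Bb=0$ maps smoothly to $\mathbb E$. Indeed, $(A,B)$ moves in an affine bundle over the other variables, and $C\mapsto CX$ is onto. By generic smoothness, the fiber over a general $H$ is transverse to any given invariant stratification of $\mathbb E$. Consequently
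$$\chi(W_H\ne t)=\int_{\mathsf{Quot}}c(T\mathsf{Quot})\,s(\psi_t),\qquad t=0,1.\tag9$$

**Proposition 3.** *We have $s(\psi_1)=(-1)^{rp}\,\Theta_r^+$ and $s(\psi_1-\psi_0)=(-1)^{rp}\,\Theta_r^-$.*

Theorem 1 follows at once from (9) and Propositions 2 and 3. The rest of this section proves Proposition 3.

### 4.2. Local classes

For an isolated fixed point $o$ of a torus on a smooth variety, let $\sigma_o(\psi)$ be $c(\psi)|_o$ divided by the product of the tangent weights. It depends only on an invariant neighborhood of $o$, and is multiplicative for products. Under proper maps it is computed by the localization formula [We]. On a line of weight $z$, the constant function $1$ has $\sigma=\kappa(z)$, and the indicator function of $\mathbb C^*$ has $\sigma=1/z$.

Our torus is the maximal torus of $GL(V)\times GL(S)$, with weights $x_i$ on $V^*$ and $y_j$ on $S^*$, times a further $\mathbb C^*$ with character $\rho$. The coordinate $w$ has weight $\rho$. *We specialize all local classes to $\rho=-1$.* None of the tangent weights below vanishes under this specialization. Since $\kappa(-1)=0$, functions independent of $w$ have $\sigma=0$.

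For a function $g$ of weight $\rho$ on an invariant set $U$, write $\sigma_o(U,g)$ for the local class at $(o,0)$ of the graph $\{w=g\}$. If $g$ extends regularly near $o$, then $\sigma_o(U,g)=\sigma_o(1_U)$.

Recall also that a nondegenerate quadratic form $q$ on $\mathbb C^d$ has fibers of Euler characteristic $1-(-1)^d$, except for the contractible fiber over zero. So
$$q_*1\equiv(-1)^d\delta_0.\tag{10}$$

**Lemma 6.** *Let $M$ be smooth with an isolated fixed point $o$, let $U\subset M$ be open and invariant, and let $F_\pm$ be representations. Let $q_\pm$ be families over $U$ of quadratic forms on $F_\pm$, of weight $\rho$. Assume that $q_+$ extends to $M$, and that $q_-$ is nondegenerate with $q_-^{-1}$ extending to $M$. Then*
$$\sigma_{(o,0,0)}(U\times F_+\times F_-,\ q_++q_-)=(-1)^{\dim F_-}\,\sigma_o(1_U)\prod_{z\text{ weight of }F_+}\kappa(z).$$

*Proof.* Let $f_i$ be weight coordinates on $F_-$, and $\xi_i$ the dual coordinates. The function
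$$G=q_++\sum\xi_if_i-\tfrac14\,q_-^{-1}(\xi)$$
is regular over $M$. By (10), the pushforward of its graph along $\xi$ is congruent to $(-1)^{\dim F_-}$ times the graph of $q_++q_-$.

Let each $\xi_i$ range over $\mathbb P^1$, and localize. Near a fixed point with $\xi_i=\infty$, replace the coordinate $f_i$ by $f_i-w/\xi_i$. This change is equivariant and makes the graph independent of $w$, so the point contributes zero. At $\xi=0$ the function $G$ is regular. There, a weight $z$ of $F_-$ and its dual coordinate contribute $\kappa(z)\kappa(-1-z)=1$. ∎

Let $\varphi$ be the function on $\mathbb E\times\mathbb C$ whose value at $u\in\mathbb C$ is $\chi\{(c,P,Q):W=u\}$. Introduce a coordinate $\tau\in\mathbb P^1$ of weight $\rho$. On $\mathbb E\times\mathbb P^1\times\mathbb C$, set
$$\tilde\varphi(\cdot,\tau,w)=\varphi(\cdot,w/\tau)\ \text{ for }\tau\ne0,\infty,\qquad\tilde\varphi=0\ \text{ otherwise}.$$
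This is the pushforward of the graph of $\tau W$. Let $\sigma_0,\sigma_\infty$ be its local classes at the two fixed points, and let $\kappa(\mathbb E)$ be the product of $\kappa$ over the weights of $\mathbb E$. We claim that
$$\sigma_0=-\kappa(\mathbb E)\,s(\psi_1),\qquad\sigma_0+\sigma_\infty=-\kappa(\mathbb E)\,s(\psi_0).\tag{11}$$

The second equation holds because the pushforward of $\tilde\varphi$ along $\tau$ is $\psi_0\cdot1_{w\ne0}$.

For the first, blow up the origin of the $(\tau,w)$-plane. The blowup is a line bundle over the projective line with coordinate $u=w/\tau$. Then $\tilde\varphi$ is the pushforward of the pullback of $\varphi$, restricted to the complement of the zero section. The class of this restriction is the pullback of
$$c(\varphi)=c\big(\varphi(\cdot,1)\big)+\eta\;c\Big(\int_{\mathbb C}\varphi\,d\chi\Big),$$
where $\eta$ is the point class. Here we use that all $\varphi(\cdot,u)$ with $u\neq0$ agree up to rescaling $h$. The zero section is fixed, with normal class $\rho-\eta$. At $\rho=-1$, the integral of $c(\varphi)/(\rho-\eta)$ over it is $-c(\psi_1)$. This proves (11).

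### 4.3. The fixed points and their contributions

Stratify the pairs $(P,Q)$ by their ranks, and put $V_0=\ker P$ and $S_1=\operatorname{im}Q$. Let $R=(\tau Q)^{-1}$, a nondegenerate form on $S_1$. Push forward along $c$, using (10). Up to $\equiv$, this imposes $h|_{V_0}=0$, produces the sign $(-1)^{p\operatorname{rank}P}$, and replaces $\tau W$ by
$$g=\tfrac\tau2\operatorname{tr}P^{-1}h^th-\operatorname{tr}R^{-1}a^tPe-\tfrac12\operatorname{tr}R^{-1}b^tb .$$
To compactify the variables $(P,R,\tau)$, consider the nondegenerate form
$$P\oplus R\oplus1\oplus\tau\quad\text{on}\quad V/V_0\oplus S_1\oplus\mathbb C\oplus\mathbb C.$$
Let $\mathcal X$ be the closure of the set of these forms in the bundle of complete quadrics over the Grassmannians of $V_0$ and $S_1$.

We recall the local structure of complete quadrics [DP]. The fixed points of the diagonal torus correspond to ordered partitions of the basis into blocks $K_1,\dots,K_l$ of size one or two. Each has an invariant chart, in which the nondegenerate forms are written uniquely, up to scale, as
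$$u^t(\lambda_1q_1\oplus\dots\oplus\lambda_lq_l)\,u.$$
Here $u$ is block unitriangular, and $q_s$ is $(1)$ or an invertible matrix $\left(\begin{smallmatrix}*&1\\1&*\end{smallmatrix}\right)$. The coordinates are the entries of $u$, the starred entries, and the ratios $t_s=\lambda_s/\lambda_{s+1}$. The boundary is $\prod t_s=0$.

By uniqueness, $\mathcal X$ meets such a chart only if each block lies within one of the four summands. In that case it is the locus where the entries of $u$ linking different summands vanish. Thus $\mathcal X$ is smooth.

Label the last two summands by $\alpha$ and $\beta$, and let $K_0$ and $K_\infty$ record $V_0$ and $S/S_1$. As the ranks vary, the fixed points are exactly the words of the introduction. In each chart, $\tau=\lambda_\beta/\lambda_\alpha$ or its inverse is a monomial in the $t_s$. So $\tau$ extends to a morphism $\mathcal X\to\mathbb P^1$. At a fixed point, it equals $0$ if $\beta\prec\alpha$, and $\infty$ otherwise.

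Fix a word. At $\rho=-1$, the weight of $t_s$ is $\omega(K_s)-\omega(K_{s+1})$. The other coordinates, including those on the Grassmannians, have weights $x_i-x_j$ for $x_i\prec x_j$ and $y_i-y_j$ for $y_i\prec y_j$. The local class of the complement of the boundary therefore accounts for the first product and the numerator of (1).

Use $u$ and the Grassmannian coordinates to change frames in $\mathbb E$. Then $g$ becomes a direct sum of nondegenerate quadratic forms of three kinds:

- forms in the entries of $(a,e)$ from a $y$-block $K$ to an $x$-block $K'$, with coefficient $\lambda_{K'}/\lambda_K$;
- forms in the entries of $b$ on a $y$-block $K$, with coefficient $\lambda_\alpha/\lambda_K$;
- forms in the entries of $h$ on an $x$-block $K$, with coefficient $\lambda_\beta/\lambda_K$.

Entries involving $K_0$ or $K_\infty$ do not appear. Each coefficient is regular, unless the block in its denominator comes first, in which case its inverse is regular. Lemma 6 therefore applies.

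After division by $\kappa(\mathbb E)$, each coordinate of $F_-$ of weight $z$ contributes $-1/\kappa(z)$. The condition $h|_{V_0}=0$ and the sign $(-1)^{p\operatorname{rank}P}$ together contribute
$$(-1)^{rp}\prod_{x_i\in K_0}(-\kappa(x_i))^{-p}.$$
Apart from $(-1)^{rp}$, these factors make up the denominator of (1). We conclude that
$$\sigma_0=(-1)^{rp}\kappa(\mathbb E)\sum_{\beta\prec\alpha}\mathrm{wt},\qquad\sigma_\infty=(-1)^{rp}\kappa(\mathbb E)\sum_{\alpha\prec\beta}\mathrm{wt}.\tag{12}$$
Comparing (11) with (12) proves Proposition 3, and with it Theorem 1. ∎

## 5. The intersection numbers

### 5.1. Polynomiality

Let $f_1,\dots,f_r$ be commuting variables with $f_i^2=0$. For any power series $F(x,y)$, symmetric in each set of variables,
$$\int_{\mathsf{Quot}}F=\frac1{r!}\Big[\prod_if_i\,y_i^{m-1}\Big]\ F(y-f,y)\ \prod_j\Big(1+\frac{nf_j}{y_j}\Big)\prod_{i<j}\frac{y_j-y_i}{y_j-y_i+f_i+f_j}.\tag{13}$$
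The brackets denote the coefficient in the expansion for $|y_1|\ll\dots\ll|y_r|\ll1$.

To see this, consider the space of chains $E=E_0\supset\dots\supset E_r$ with quotients of length one. It maps to $\mathsf{Quot}$ with degree $r!$. It is a tower, whose $j$-th step chooses a point of $\mathbb P^1$ and a rank one quotient $L_j$ of the fiber of $E_{j-1}$ there. Let $f_j$ be the point class on the $j$-th copy of $\mathbb P^1$. The Chern roots pull back to $y_j=c_1(L_j)$ and $x_j=y_j-f_j$. The fiber of $E_{j-1}$ has $K$-theory class
$$E-\sum_{i<j}L_i\big(1-\mathcal O(-\Delta_{ij})\big),$$
and the diagonal $\Delta_{ij}$ has class $f_i+f_j$. Pushing forward through the projective bundles gives (13).

*Proof of Theorem 2.* In (8) and (13), the integer $n$ enters only through the factors
$$1+\frac{nf_j}{y_j}\qquad\text{and}\qquad\Big(\frac{1+x_j}{1+y_j}\Big)^n=1-\frac{nf_j}{1+y_j}.$$
So $I_r^\pm(n)$ are polynomials of degree at most $r$. By Theorem 1 and induction, so is $N_r(n)$.

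A system of order at most $n$ is a limit of general systems of order $n$, obtained by adding general poles with small residues and perturbing. Isolated critical points of a holomorphic function persist under perturbation. This gives the bound. ∎

### 5.2. Examples

The positions of $\alpha$ and $\beta$ can be summed over in closed form. Inserting a block of value $\omega$ between inner blocks of values $\omega'$ and $\omega''$ multiplies the first product in (1) by
$$\frac1{\omega'-\omega}-\frac1{\omega''-\omega},$$
with one term omitted at either end. The sums over positions therefore telescope, and
$$\Theta_r^+-\Theta_r^-=-\sum\mathrm{wt}_0\cdot\Phi_p(x)\,\Phi_m(y).\tag{14}$$
Here the sum is over words without $\alpha$ and $\beta$, and $\mathrm{wt}_0$ is (1) without the factors involving these letters. Moreover
$$\Phi_p(x)=\sum_{K_s=\{x_i,x_j\}}\frac{D_{s-1}^{\,p}-D_s^{\,p}}{1+x_i+x_j},\qquad D_s=\prod_{x_i\in K_0\cup\dots\cup K_s}\frac{-x_i}{1+x_i},$$
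the sum running over inner $x$-blocks. The factor $\Phi_m(y)$ is defined in the same way from the $y$-blocks.

For $r=1$, we have $y-x=f$ and $f^2=0$. Only the word $(\,|\,x,y\,|\,)$ survives in (14), so on $\mathsf{Quot}$
$$\Theta_1^+-\Theta_1^-=\frac{\big(1-(\frac{-x}{1+x})^p\big)\big(1-(\frac{-y}{1+y})^m\big)}{(1+2x)(1+2y)(1+2f)}.$$
Summing the words with $\alpha\prec\beta$ in the same manner gives, on $\mathsf{Quot}$,
$$\Theta_1^-=\Big(\frac{-x}{1+x}\Big)^p-\frac{2f}{1+2x}.$$
From (8) and (13) we find
$$N_1(n)=(2m-1)(2n-m)\ \text{ if }p=m,\qquad N_1(n)=(4m-1)n-2m^2\ \text{ if }p>m.$$

*Proof of Theorem 3.* Theorem 1 reads
$$N_2(n)=\big(I_2^+-I_2^-\big)(n)-N_1(n)\,I_1^-(n-1).$$
For $r=m=2$, the Quot scheme has dimension four. We expand the product of (8) and (14) through degree four and apply (13). The outcome of this finite expansion is recorded in the second column.

| $p$ | $(I_2^+-I_2^-)(n)$ | $N_1(n)$ | $I_1^-(n-1)$ |
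|---|---|---|---|
| $1$ | $\frac12(9n^2-33n+16)$ | $3n-2$ | $-2$ |
| $2$ | $32n^2-118n+97$ | $6n-6$ | $n-3$ |
| $3$ | $\frac12(89n^2-345n+312)$ | $7n-8$ | $0$ |
| $\ge4$ | $\frac12(93n^2-365n+336)$ | $7n-8$ | $0$ |

The last three rows give the theorem. ∎

**Remark.** The symmetry between $m$ and $p$ is not visible in Theorem 1, so it provides a check. The first row gives $N_2(n)=9\binom n2-6n+4$ for $(m,p)=(2,1)$. For $(m,p)=(1,2)$ the Quot scheme is $\mathbb P^2$, and a direct computation on this surface gives $\chi(W_H\neq0)=9\binom n2$. With $v_1=-2$, Proposition 2 then yields the same value of $N_2(n)$.
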